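\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}

\title{\bf A Short Proof of Infinite Divisibility for Time Inhomogeneous
Generalized Mehler Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an evolution family $(U(t,s))_{t\geq s}$ on a real separable Hilbert
space, the probability measures behind a time inhomogeneous generalized Mehler
semigroup are linked by
\[
\mu_{t,s}=\mu_{t,r}*\left(\mu_{r,s}\circ U(t,r)^{-1}\right),\quad t\geq r\geq s.
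\]
Ouyang and R\"ockner proved that weak continuity on the diagonal forces every
$\mu_{t,s}$ to be infinitely divisible. They deduced this from the Hilbert space
version of Khintchine's theorem on infinitesimal triangular arrays. We give a
direct proof under the same hypotheses. Its central step is to apply
Carath\'eodory's theorem for cones and take integer parts of the coefficients.
No limit theorem for arrays, centering, tightness criterion or L\'evy-Khintchine
formula is used. The proof also works in separable Banach spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\H$ is a real separable Hilbert space, $\langle\cdot,\cdot\rangle$
is its inner product and $|\cdot|$ its norm. Measures on $\H$ are Borel
probability measures, and $\Rightarrow$ stands for weak convergence.

If $(T_t)_{t\geq0}$ is a strongly continuous semigroup on $\H$, the operators
\[
p_tf(x)=\int_\H f(T_tx+y)\,\mu_t(dy),\quad t\geq0,
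\]
on bounded Borel functions form a semigroup exactly when
$\mu_{t+s}=\mu_s*(\mu_t\circ T_s^{-1})$. These generalized Mehler semigroups were
studied by Bogachev, R\"ockner and Schmuland \cite{BRS96} and by Fuhrman and
R\"ockner \cite{FR00}. Schmuland and Sun \cite{SS01} showed that each $\mu_t$ is
\emph{infinitely divisible}, that is, an $n$-fold convolution power for every
$n\geq1$.

Ouyang and R\"ockner \cite{OR10,OR16} developed the time inhomogeneous theory.
There $T_t$ is replaced by an evolution family $(U(t,s))_{t\geq s}$. This consists
of bounded operators, strongly continuous in $(t,s)$, with $U(s,s)=I$ and
$U(t,r)U(r,s)=U(t,s)$. The condition on the measures becomes the skew convolution
equation
\begin{equation}\label{skew}
\mu_{t,s}=\mu_{t,r}*\left(\mu_{r,s}\circ U(t,r)^{-1}\right),\quad t\geq r\geq s.
\end{equation}
Jumps at fixed times are excluded by the following hypothesis.

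\begin{assumption}\label{ass}
For every $u\in\R$, we have $\mu_{t,u}\Rightarrow\delta_0$ as $t\downarrow u$ and
$\mu_{u,s}\Rightarrow\delta_0$ as $s\uparrow u$.
\end{assumption}

Their main structural result \cite[Theorem 3.21]{OR10} says that \eqref{skew} and
Assumption~\ref{ass} make every $\mu_{t,s}$ infinitely divisible. It supplies the
L\'evy-Khintchine triplets on which their spectral representation, their existence
theorem for evolution systems of measures and their Harnack inequality are built.
This note gives a short and elementary proof of it (Theorem~\ref{main} below).

Two proofs are given in \cite{OR10}. Both show that fine partitions of $[s,t]$
produce an infinitesimal triangular array, the first by a covering argument and
the second by constructing an additive process. Both then quote Khintchine's
theorem in Hilbert space \cite[Corollary VI.6.2]{Par67}, by which limits of such
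arrays are infinitely divisible. Most of the work lies in that theorem. Its proof
centers the factors, compares them with accompanying compound Poisson laws, and
needs compactness criteria for measures on $\H$. One could instead combine the
finite dimensional theorem on additive processes \cite[Theorem 9.1]{Sat99} with
the fact that infinite divisibility can be tested on finite dimensional
projections (see Riedle \cite{Rie11}). This still depends on Khintchine's theorem,
now in $\R^d$. There are also abstract versions of the array theorem in the
tradition of Kendall's Delphic semigroups; see He \cite{He93}, who covers Hilbert
spaces and positive definite kernels.

The earlier argument closest to ours is that of Williams \cite{Wil11}, who proves
an analogue of Khintchine's theorem in operator-valued free probability. He uses
the Steinitz rearrangement lemma to select a subset of the factors whose
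transforms add up to nearly a given fraction of the total, and obtains the root by
compactness. He points out that this can be adapted to classical convolution by
taking logarithms of Fourier transforms, and expects it to work for vector valued
distributions. We share with him the idea of treating finitely many values of the
transform as a short vector. However, we allow factors to be repeated, so the
Steinitz lemma gives way to taking integer parts. Also, we pass to the limit only
in a matrix of fixed size, so no compactness of measures has to be established.

The individual devices are familiar. Rounding a solution with few non-zero
coordinates is standard in integer programming (see \cite{Sch86}). The
connectedness argument in Lemma~\ref{log} is a usual one for additive processes.
Lemma~\ref{root} is a form of the fact about projections mentioned above, and we
prove it by a coset argument of the kind found in work on zero-one laws, such as
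\cite{DK74}.

Section~\ref{sec:proof} contains the whole proof. After recalling the tools and
explaining the idea, we write $\hat\mu_{t,s}=\e^{-\psi}$ in
Subsection~\ref{sub:log}, show that $\e^{-\psi/n}$ is positive definite in
Subsection~\ref{sub:pd}, and obtain the $n$th root of $\mu_{t,s}$ in
Subsection~\ref{sub:id}. Section~\ref{sec:rem} records two by-products.

\section{On the convolution roots of \texorpdfstring{$\mu_{t,s}$}{the measures}}
\label{sec:proof}

\subsection{Preliminaries}

A function $g\colon\H\to\CC$ is \emph{positive definite} if the matrix
$(g(\xi_j-\xi_l))_{j,l}$ is positive semidefinite for all
$\xi_1,\dots,\xi_m\in\H$. The characteristic functional
$\hat\mu(\xi)=\int_\H\e^{i\langle x,\xi\rangle}\mu(dx)$ of a measure $\mu$ is
continuous and positive definite. Apart from the uniform boundedness principle and
basic integration theory, we need the following textbook facts.

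\medskip
\textbf{Continuous logarithms.} If
$\varphi\colon[a,b]\times\H\to\CC\setminus\{0\}$ is continuous and
$\varphi(b,\cdot)=1$, then $\varphi=\e^{-\psi}$ for a continuous $\psi$ with
$\psi(b,\cdot)=0$. This is the homotopy lifting property of the exponential map
\cite[Proposition 1.30]{Hat02}.

\medskip
\textbf{The theorems of Bochner and Kolmogorov.} A continuous positive definite
function on $\R^k$ with value $1$ at the origin is the characteristic function of
exactly one probability measure. A consistent sequence of probability measures on
$\R^k$, $k\geq1$, is the sequence of marginals of exactly one probability measure
on $\R^\N$ with its product $\sigma$-algebra.

\medskip
\textbf{Carath\'eodory's theorem for cones.} In a real vector space of dimension
$d$, a finite sum $\sum_kc_kv_k$ with all $c_k\geq0$ can be rewritten with
non-negative coefficients of which at most $d$ are non-zero. Indeed, as long as
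more than $d$ vectors are in use, they satisfy a relation $\sum_kb_kv_k=0$ with
some $b_k>0$. Replacing $c_k$ by $c_k-\tau b_k$, where
$\tau=\min\{c_k/b_k\colon b_k>0\}$, removes at least one of them.

\subsection{Motivation}

A fine partition of the time interval factorizes $\hat\mu_{t,s}=\e^{-\psi}$ into
$N$ characteristic functionals $\e^{-v_k}$, with $\psi=v_1+\dots+v_N$ and each
$v_k$ small. The compound Poisson approximation replaces $v_k$ by $1-\e^{-v_k}$.
This makes $N$ errors of order $|v_k|^2$, whose sum need not tend to zero, even
for a continuous deterministic drift. That is why the classical proof has to
center the factors.

Positive definiteness, however, concerns finitely many values of $\xi$ at a time.
On these the $v_k$ lie in a space whose dimension $d$ is independent of $N$. Hence
$\psi/n$ is a non-negative combination of only $d$ of them, and making the
coefficients integers costs only $d$ small errors. Integer coefficients correspond
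to convolution powers, which always exist.

\subsection{The characteristic exponent}\label{sub:log}

From now on \eqref{skew} and Assumption~\ref{ass} are in force. Fix $s_0\leq t_0$
and put $J=[s_0,t_0]$. For $s\leq t$ in $J$ let
\[
\varphi_s=\hat\mu_{t_0,s},\qquad \nu_{t,s}=\mu_{t,s}\circ U(t_0,t)^{-1}.
\]
Equation \eqref{skew} for the times $t_0\geq t\geq s$ gives
\begin{equation}\label{factor}
\varphi_s=\varphi_t\,\hat\nu_{t,s}.
\end{equation}

\begin{lemma}\label{log}
There is a continuous function $(s,\xi)\mapsto\psi_s(\xi)$ on $J\times\H$ such
that $\varphi_s=\e^{-\psi_s}$ and $\psi_{t_0}=0$.
\end{lemma}

\begin{proof}
By uniform boundedness, $M=\sup_{t\in J}\|U(t_0,t)\|$ is finite. For $s\leq t$ in
$J$ and $|\xi|\leq R$, \eqref{factor} yields
\begin{equation}\label{small}
|\varphi_s(\xi)-\varphi_t(\xi)|\leq|1-\hat\nu_{t,s}(\xi)|
\leq\int_\H\min\{2,MR|x|\}\,\mu_{t,s}(dx).
\end{equation}
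By Assumption~\ref{ass}, the integral tends to $0$ when one of $s,t$ is fixed and
the other approaches it. Since each $\varphi_s$ is continuous, $\varphi$ is
jointly continuous.

Taking $s=t=t_0$ in \eqref{factor} gives $\varphi_{t_0}=\varphi_{t_0}^2$. As
$\varphi_{t_0}(0)=1$, continuity forces $\varphi_{t_0}\equiv1$. For fixed $\xi$,
the set $\{s\in J\colon\varphi_s(\xi)=0\}$ is closed. It is also open in $J$: by
\eqref{factor} and \eqref{small}, $\varphi_r(\xi)$ and $\varphi_s(\xi)$ differ by
a non-zero factor for all $r$ near $s$. It does not contain $t_0$, so it is empty.
Thus $\varphi$ has no zeros, and we can take its continuous logarithm.
\end{proof}

\subsection{Positive definiteness}\label{sub:pd}

The next lemma is the heart of the proof.

\begin{lemma}\label{pd}
For every $\theta\geq0$, the function $\e^{-\theta\psi_{s_0}}$ is positive
definite.
\end{lemma}

\begin{proof}
Fix $\xi_1,\dots,\xi_m\in\H$ and let $F$ be the set of differences $\xi_j-\xi_l$.
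Regard $\CC^F$, with the maximum norm, as a real vector space, and let $d$ be its
dimension. Let $\varepsilon>0$. The curve $s\mapsto\psi_s|_F$ is uniformly
continuous on $J$, so there are $s_0\leq s_1\leq\dots\leq s_N=t_0$ such that the
vectors
\[
v_k=(\psi_{s_{k-1}}-\psi_{s_k})|_F,\quad k=1,\dots,N,
\]
have norm at most $\varepsilon$. Their sum is $\psi_{s_0}|_F$. By Carath\'eodory's
theorem,
\[
\theta\psi_{s_0}|_F=\sum_kc_kv_k
\]
with all $c_k\geq0$ and at most $d$ of them non-zero. Therefore
$w=\sum_k\lfloor c_k\rfloor v_k$ satisfies
\[
\bigl\|w-\theta\psi_{s_0}|_F\bigr\|\leq d\varepsilon.
\]
On the other hand, \eqref{factor} shows that
\[
\e^{-w(\xi)}=\prod_k\hat\nu_{s_k,s_{k-1}}(\xi)^{\lfloor c_k\rfloor},\quad\xi\in F.
\]
The right hand side is the characteristic functional of a finite convolution of
measures, so the matrix $(\e^{-w(\xi_j-\xi_l)})_{j,l}$ is positive semidefinite.
Since $d$ does not depend on $\varepsilon$, letting $\varepsilon\to0$ gives the
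same for $(\e^{-\theta\psi_{s_0}(\xi_j-\xi_l)})_{j,l}$.
\end{proof}

\subsection{Infinite divisibility}\label{sub:id}

In infinite dimensions a continuous positive definite function need not come from
a measure on $\H$. For roots of a characteristic functional this obstacle
disappears.

\begin{lemma}\label{root}
Let $\mu$ be a measure on $\H$ and $n\geq2$. If $\hat\mu=g^n$ with $g$ continuous
and positive definite, then $\mu=\rho^{*n}$ for some measure $\rho$ on $\H$.
\end{lemma}

\begin{proof}
We have $g(0)=1$, because $g(0)\geq0$ and $g(0)^n=1$. If $\dim\H<\infty$, apply
Bochner's theorem. Otherwise identify $\H$ with $\ell^2$. This is a measurable
linear subspace of $\R^\N$, and its Borel $\sigma$-algebra is the trace of the
product $\sigma$-algebra. By the theorems of Bochner and Kolmogorov, there is a
probability measure $\rho$ on $\R^\N$ whose marginal on $\R^k$ has characteristic
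function $g|_{\R^k}$ for every $k$. Then $\rho^{*n}$ and $\mu$ have the same
marginals, so they are equal on $\R^\N$. In particular,
\[
1=\rho^{*n}(\H)=\int_{\R^\N}\rho(\H-y)\,\rho^{*(n-1)}(dy).
\]
Hence $\rho(z+\H)=1$ for some $z\in\R^\N$, and consequently $\rho^{*n}(nz+\H)=1$.
Two sets of probability one must meet, so $nz+\H$ meets $\H$. Thus $z\in\H$ and
$\rho(\H)=1$.
\end{proof}

The theorem of Ouyang and R\"ockner now follows.

\begin{theorem}\label{main}
Let $(U(t,s))_{t\geq s}$ be an evolution family on $\H$, and let
$(\mu_{t,s})_{t\geq s}$ be probability measures on $\H$ for which \eqref{skew} and
Assumption~\ref{ass} hold. Then $\mu_{t_0,s_0}$ is infinitely divisible for all
$t_0\geq s_0$.
\end{theorem}

\begin{proof}
Let $n\geq2$ and $g=\e^{-\psi_{s_0}/n}$. By Lemma~\ref{log}, $g$ is continuous and
$g^n=\hat\mu_{t_0,s_0}$. By Lemma~\ref{pd}, $g$ is positive definite.
Lemma~\ref{root} gives an $n$th convolution root of $\mu_{t_0,s_0}$.
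\end{proof}

\section{Banach spaces and weak continuity}\label{sec:rem}

\begin{remark}
Theorem~\ref{main} holds with $\H$ replaced by any real separable Banach space
$E$. Lemmas~\ref{log} and~\ref{pd} are unchanged, with $\xi$ running over $E^*$.
For Lemma~\ref{root}, choose $\eta_1,\eta_2,\dots\in E^*$ separating the points of
$E$. The map $x\mapsto(\eta_k(x))_k$ is a continuous linear injection of $E$ into
$\R^\N$. A continuous injection between Polish spaces sends Borel sets to Borel
sets \cite[Theorem 15.1]{Kec95}, so this identifies $E$, with its Borel
$\sigma$-algebra, with a measurable linear subspace of $\R^\N$. Now repeat the
proof, applying Bochner's theorem to
$(u_1,\dots,u_k)\mapsto g(u_1\eta_1+\dots+u_k\eta_k)$.
\end{remark}

\begin{remark}
We did not need the weak continuity theorem \cite[Theorem 3.15]{OR10}, but the
estimate behind \eqref{small} proves it as well. If $|f|\leq1$ and $f$ has
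Lipschitz constant $L$, then for any measures $\alpha,\beta$ on $\H$,
\[
\left|\int_\H f\,d(\alpha*\beta)-\int_\H f\,d\alpha\right|
\leq\int_\H\min\{2,L|x|\}\,\beta(dx).
\]
Such functions determine weak convergence. Hence inserting or deleting a
convolution factor that tends to $\delta_0$ does not affect weak limits. Applied
to \eqref{skew}, this gives the three assertions of that theorem.
\begin{enumerate}
\item The map $s\mapsto\mu_{t_0,s}$ is weakly continuous. Indeed
$\mu_{t_0,s}=\mu_{t_0,t}*\nu_{t,s}$, and $\nu_{t,s}\Rightarrow\delta_0$ as
$t\downarrow s$ or $s\uparrow t$, because $\|U(t_0,t)\|\leq M$.
\item As $r\downarrow t$ we have $\mu_{r,s}\Rightarrow\mu_{t,s}$. Here the small
factor is $\mu_{r,t}$, and $\mu_{t,s}\circ U(r,t)^{-1}\Rightarrow\mu_{t,s}$ by
dominated convergence.
\item For $t>s$, as $r\uparrow t$ we have
$\mu_{r,s}\circ U(t,r)^{-1}\Rightarrow\mu_{t,s}$. Here the small factor is
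$\mu_{t,r}$.
\end{enumerate}
\end{remark}

\end{document}
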